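\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lap}{\lessapprox}

\title[A.s. scattering for the 4D NLW with localized data]{Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with rough localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

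\begin{abstract}
We study the defocusing cubic wave equation on $\bR^4$ with unit-scale randomized data in $H^s\times H^{s-1}$ that decay at spatial infinity and have no symmetry. For $s>\frac18$ we prove almost sure scattering for data of any size. The nonlinear part of the solution scatters at every regularity $\sigma<3s$ with $\sigma\le1$, and the exponent $3s$ is optimal. For $s>\frac1{12}$ scattering holds with positive probability, which tends to one for small data. The exponent $\frac1{12}$ is sharp. Below it there are arbitrarily small data for which the energy at unit frequencies is almost surely unbounded.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behavior of solutions to
\begin{equation}\label{nlw}
\left\{\begin{aligned}
-\partial_t^2u+\Delta u&=u^3\quad\text{on }\bR\times\bR^4,\\
(u,\partial_tu)|_{t=0}&=(f_0,f_1)\in H^s(\bR^4)\times H^{s-1}(\bR^4)
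\end{aligned}\right.
\end{equation}
with random data. For spatially localized data without symmetry we prove almost sure scattering when $s>\frac18$. We also identify $s=\frac1{12}$ as the threshold for scattering with positive probability.

\medskip

The conserved energy
\[
E(u)=\int_{\bR^4}\tfrac12|\nabla_{t,x}u|^2+\tfrac14u^4\,dx
\]
is invariant under the scaling of \eqref{nlw}. Solutions of finite energy are global and scatter, with an $L^3_tL^6_x$ norm controlled by the energy; see \cite{SS,BG} and \cite[Theorem 3.2]{DLM}. For $s<1$ the problem is ill-posed \cite{CCT}.

\medskip

Building on the energy method of Burq and Tzvetkov \cite{BT}, Pocovnicu \cite{Po} proved almost sure global existence for unit-scale randomized data and all $s>0$. Dodson, L\"uhrmann and Mendelson \cite[Theorem 1.9]{DLM} proved almost sure scattering for $s>\frac12$ when the data are radial before randomization, and later extended this to $s>0$ \cite{DLM2}. Without symmetry, Bringmann \cite{Br} reached $s>\frac{11}{12}$ by randomizing in physical space as well. Spitz \cite{Sp} reached $s>\frac56$ by adding an angular randomization. Weighted random data were used for energy sub-critical equations by de Suzzoni \cite{dS}, through the Penrose transform, and by Shen and Wu \cite{SW}, through the pseudo-conformal transform.

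We keep the randomization of \cite{DLM} and assume spatial decay in place of radial symmetry. In view of \cite{Po,DLM2} one might expect scattering for all $s>0$. This turns out to be false, however weak the Sobolev norm in which scattering is measured.

\subsection{Randomization procedure}

Fix an even function $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge0$ whose integer translates sum to one, and put $P_k=\psi(-i\nabla-k)$ for $k\in\bZ^4$. Let $g_k,\tilde g_k$ be standard complex Gaussians, real for $k=0$, which are independent apart from the relations $g_{-k}=\overline{g_k}$ and $\tilde g_{-k}=\overline{\tilde g_k}$. The randomization of a real-valued pair $f=(f_0,f_1)$ is
\[
f^\omega=\Bigl(\sum_kg_kP_kf_0,\ \sum_k\tilde g_kP_kf_1\Bigr).
\]
Let $S(t)$ be the free wave propagator. If $s>0$, then by \cite{Po} (see also \cite[Remark 1.5]{DLM}) there is almost surely a unique global solution $u\in L^3_{t,loc}L^6_x$ of \eqref{nlw} with data $f^\omega$ such that $u-S(t)f^\omega$ is continuous in the energy space. We always mean this solution. We say that it \emph{scatters at regularity $\sigma$} if there are pairs $v^\pm$ with $\nabla v_0^\pm,v_1^\pm\in H^{\sigma-1}$ such that
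\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\bigl\|\nabla_{t,x}\bigl(u(t)-S(t)(f^\omega+v^\pm)\bigr)\bigr\|_{H^{\sigma-1}}=0.
\end{equation}
The case $\sigma=1$ is the notion used in \cite{DLM}. The case $\sigma=s$ is scattering at the regularity of the data.

\subsection{Statement of main results and strategy of proof}

By time reversal it suffices to consider $t\ge0$. We write $\Box=\partial_t^2-\Delta$, $r=|x|$, $q=t-r$, $p=t+r$, and
\begin{gather*}
B=t\nabla+x\partial_t,\qquad K=(t^2+r^2)\partial_t+2t\,x\cdot\nabla,\\
\cI h(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}h(t')\,dt'.
\end{gather*}
The notation $X\lap Y$ means $X\le C_\varepsilon\jb t^\varepsilon Y$ for every $\varepsilon>0$, with $T^\varepsilon$ in place of $\jb t^\varepsilon$ on intervals where $\jb t\sim T$. In estimates, powers of $t$ stand for powers of $\jb t$. We put $\|h\|_{Y_m}=\sup_{r>0}\|h\|_{L^m(\{|x|=r\})}$. To a probability measure $\mu$ on $\bS^3$ we associate the weights
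\[
\Phi_j(t,x)=\int_{\bS^3}\jb{x-t\theta}^{-j}\,d\mu(\theta).
\]
H\"older's inequality and the bound $|q|\le|x-t\theta|$ give
\begin{equation}\label{Phi}
\Phi_2\le\Phi_1\le\jb q^{-1},\qquad \Phi_1\Phi_2\le\Phi_3,\qquad \|\Phi_1\|_{Y_3}+\|\Phi_2^{1/2}\|_{Y_3}\lap1.
\end{equation}

Let $\Psi_1=F$ be the free evolution of the high frequencies of $f^\omega$. For odd $n\ge3$ define
\begin{equation}\label{picard}
\Psi_n=-\sum_{n_1+n_2+n_3=n}\cI(\Psi_{n_1}\Psi_{n_2}\Psi_{n_3}),\qquad \Psi=\sum_{n\le n_0}\Psi_n,\qquad n_0=3^{12}.
\end{equation}
Then $v=u-\Psi$ solves
\begin{equation}\label{forced}
\Box v+v^3=R:=-3\Psi v^2-3\Psi^2v-\cE,\qquad \cE=\Box\Psi+\Psi^3.
\end{equation}
We first isolate the properties of $\Psi$ that we need.

\begin{definition}\label{adm}
A sum $\Psi=F+\Psi_3+\Theta$ of real-valued functions is \emph{$s$-admissible} on $[0,T_*)$ if the following hold. There is a free wave $H\in C^1$ with $F=\partial_tH$. With $G=BH$, the functions $F,\nabla H,G,\Psi_3,\Theta,\cE$ are continuous and are $O(\jb x^{-10})$ for $r\ge2\jb t$. Finally, for some probability measure $\mu$,
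\begin{gather}
|F|+|\nabla H|+|G|\lap t^{-s}\jb q^{-1}\Phi_2^{1/2},\qquad |\Psi_3|\lap t^{-3s}\jb q^{-1/2}\Phi_1^{1/2},\label{A1}\\
|\Theta|\lap t^{-4s}\jb q^{-1/2},\qquad \|\Theta\|_{Y_3}\lap t^{-2s},\qquad\|\Theta\|_{Y_6}\lap t^{-5s},\label{A2}\\
\|\jb q^{1/2}\cE\|_{L^2_x}\lap t^{-1-2s}.\label{A3}
\end{gather}
\end{definition}

Let $E_1(t)$ denote the integral defining $E(v(t))$ with the extra weight $\jb x^2$.

\begin{theorem}\label{det}
Let $\Psi$ be $s$-admissible on $[0,T_*)$. Let $v\in L^3_{t,loc}L^6_x$ solve \eqref{forced} there, with $(v,\partial_tv)\in C(\dot H^1\times L^2)$ and $E_1(0)<\infty$. Assume one of the following:
\begin{itemize}
\item[(i)] $s>\frac18$;
\item[(ii)] $s>\frac1{12}$, $T_*=\infty$ and $E_1(T_0)\le\varepsilon_0$, where $T_0$ and $\varepsilon_0$ depend only on $s$ and the constants in Definition \ref{adm}.
\end{itemize}
Then there are $C,c>0$, depending only on $s$, those constants and a bound for $E_1(0)$, such that
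\begin{equation}\label{detb}
E(v(t))\le C,\quad \|v(t)\|_{L^4_x}\le C\jb t^{-1/2},\quad \|R\|_{L^1_tL^2_x([t,T_*)\times\bR^4)}\le C\jb t^{-c}.
\end{equation}
If $T_*=\infty$, then $v$ scatters in $\dot H^1\times L^2$.
\end{theorem}

Our main result follows from Theorem \ref{det} and almost sure bounds for the $\Psi_n$. Let $\cH^s_a$ be the space of real-valued pairs $f$ with $\jb x^af\in H^s\times H^{s-1}$.

\begin{theorem}\label{main}
There is an absolute constant $a$ with the following property. Let $\frac1{12}<s<1$ and $f\in\cH^s_a$. Let $\mathcal S$ be the event that the solution of \eqref{nlw} with data $f^\omega$ scatters at every regularity $\sigma$ with $\sigma<3s$ and $\sigma\le1$.
\begin{itemize}
\item[(i)] If $s>\frac18$, then $\mathbb P(\mathcal S)=1$.
\item[(ii)] In all cases $\mathbb P(\mathcal S)>0$, and $\mathbb P(\mathcal S)\to1$ as $\|f\|_{\cH^s_a}\to0$.
\end{itemize}
\end{theorem}

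The exponents $\frac1{12}$ and $3s$ cannot be improved.

\begin{theorem}\label{sharp}
Let $\Pi$ be the Fourier projection to $\{\frac14\le|\xi|\le1\}$.
\begin{itemize}
\item[(i)] There is an $f$, lying in $\cH^s_a$ for all $s<\frac1{12}$ and all $a$, such that for each $0<\eta\le1$ the solution with data $\eta f^\omega$ almost surely satisfies
\[
\sup_{t\ge0}\|\Pi\nabla_{t,x}u(t)\|_{L^2}=\infty.
\]
In particular it scatters at no regularity $\sigma\in\bR$.
\item[(ii)] For $\frac18<s<\frac13$ there is an $f\in\bigcap_a\cH^s_a$ for which \eqref{scat} almost surely fails for every $\sigma>3s$.
\end{itemize}
\end{theorem}

\begin{remark}
Spatial decay and radial symmetry are independent hypotheses, so Theorem \ref{main} does not contain the results of \cite{DLM,DLM2}. We do not know whether $\mathbb P(\mathcal S)=1$ for large data when $\frac1{12}<s\le\frac18$. We also do not treat the endpoints $s=\frac1{12}$ and $\sigma=3s$.
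\end{remark}

As emphasized in \cite{Br}, a unit-scale wave packet of frequency $N$ stays in a tube of unit width for a time $N$. A packet of amplitude $N^{-s}$ changes itself by $N^{-3s}$ over that time, which accounts for the exponent $3s$. Three such packets meeting at angles $N^{-1/2}$ overlap for a time $N^{1/2}$ and can radiate energy $N^{1/2-6s}$ at unit frequency. This accounts for the exponent $\frac1{12}$.

To prove Theorem \ref{det} we couple energy and Morawetz estimates, as in \cite{DLM}. We also track the conformal energy of Morawetz \cite{Mo}, with a ghost weight as in \cite{Al}, and let it grow at a prescribed rate. This yields a Morawetz estimate along each tube that improves on the energy bound by a power of $t$. The terms containing only $F$ and $v$ are integrated by parts, a device used for the ordinary energy in \cite{OP}. The identities \eqref{id} allow this at any positive regularity. Higher-order expansions like \eqref{picard} were used for Schr\"odinger equations in \cite{BOP,CFU}.

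\subsection*{Notation}
We write $\|\cdot\|_m$ for the norm of $L^m(\bR^4)$, and $L_\theta=\partial_t+\theta\cdot\nabla$. For $T\ge1$ let $I_T=\{t:T\le1+t\le2T\}$. The letter $A$ denotes a large absolute constant. Only boundedly many derivatives of the amplitudes below are used, and their number determines $a$.

\section{Deterministic preliminaries}

\subsection{Wave packets}
A function is \emph{localized at $k$} if its spatial Fourier transform is supported in $B(k,C_0)$. Implicit constants may depend on $C_0$, and we write $M=\jb k$. Such a function obeys $|h|^m\lesssim|h|^m*\jb\cdot^{-10}$. Hence $\|h\|_{m'}+\|h\|_{Y_m}\lesssim\|h\|_m$ for $1\le m\le m'$.

A \emph{packet} is a free wave
\[
U(t,x)=\int e^{i(x\cdot\xi\pm t|\xi|)}b(\xi-k)\,d\xi,\qquad |k|\ge2C_0,
\]
where $b$ is supported in $B(0,C_0)$ and has bounded derivatives up to a large fixed order. Its frequency is $N=|k|$, its direction is $\theta=\mp k/|k|$, and its width is $w=1+t/N$.

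\begin{lemma}\label{packet}
A packet satisfies
\[
|U|\lesssim w^{-3/2}\jb q^{-A}\jb{(x-t\theta)/w}^{-A},\qquad\|U\|_m\lesssim w^{3/m-3/2}.
\]
The following are packets with the same $k$ and sign: $N^{-1}\Gamma U$ for $\Gamma\in\{\nabla_{t,x},B,K+3t\}$, $N\partial_t^{-1}U$, and $(N|\theta-\theta'|^2+N^{-1})^{-1}L_{\theta'}U$ for $\theta'\in\bS^3$.
\end{lemma}

\begin{proof}
Up to a constant, the phase is $(x-t\theta)\cdot(\xi-k)$ plus a function whose derivatives are $O(t/N)$. If $|x-t\theta|\gg w$, integration by parts gives any power of $|x-t\theta|^{-1}$, which suffices. Suppose $|x-t\theta|\lesssim w$. The bound is trivial for $w\lesssim1$ and classical for $N\lesssim1$. Otherwise $r\sim t$ and $|x/r-\theta|\lesssim N^{-1}$. Write
\[
\xi=\mp(N+\lambda)\Bigl(\sqrt{1-|\zeta|^2/N^2}\,\frac xr+\frac\zeta N\Bigr),\qquad \zeta\perp x.
\]
The amplitude is uniformly smooth and compactly supported in $(\lambda,\zeta)$. In $\zeta$ the phase has one nondegenerate critical point, with large parameter $r/N\sim w$ and critical value $\pm(N+\lambda)q$. Stationary phase in $\zeta$, followed by integration by parts in $\lambda$, gives $w^{-3/2}\jb q^{-A}$.

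The operators $B$, $K+3t$ and $L_{\theta'}$ replace the amplitude $b$ by $\mp\nabla(|\xi|b)$, $\mp i\Delta(|\xi|b)$ and $\pm\frac i2|\xi|\,\bigl|\theta'\pm\xi/|\xi|\bigr|^2b$, respectively. The last assertion follows.
\end{proof}

On functions localized at $k$ we have $\cI h(t)=\int_0^t\cK(t-t')*h(t')\,dt'$. With $\rho=1+\tau/M$, the kernel obeys
\begin{gather}
|\cK(\tau,z)|\lesssim\jb\tau^{-1}\rho^{-1/2}\jb{\tau-|z|}^{-3/2}\sum_{\theta'=\pm k/|k|}\jb{(z-\tau\theta')/\rho}^{-2},\label{ker}\\
|\cK(\tau,z)|\lesssim\jb{(|z|-\tau)_+}^{-A},\qquad\|\cK(\tau)*h\|_6\lesssim\jb\tau^{-1}\|h\|_{6/5}.\label{ker2}
\end{gather}
For large $k$ this follows from Lemma \ref{packet} and interpolation with the $L^2$ bound, since $M\cK$ is a sum of two packets. For bounded $k$ the direction $\theta'$ may be chosen arbitrarily. The pointwise bounds are then the usual ones for free waves with Schwartz data \cite[Section 6.2]{Ho}, and the $L^6$ bound follows by summing the dyadic dispersive estimates. In particular,
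\begin{equation}\label{L6}
\|h\|_{6/5}\lap t^{-\delta}\quad\Longrightarrow\quad\|\cI h\|_6\lap t^{-\min(\delta,1)}.
\end{equation}

\subsection{Pointwise bounds for the Duhamel integral}

\begin{lemma}\label{segment}
Fix $(t,x)$ and $\theta\in\bS^3$. Put $y=x-t\theta$, $\ell(\tau)=\tau-|y+\tau\theta|$, and $d\nu=\jb t\jb\tau^{-1}\jb{t-\tau}^{-1}d\tau$ on $[0,t]$. Then
\[
\int\jb\ell^{-\gamma}\,d\nu\lap\jb q^{-\gamma},\qquad 0\le\gamma\le1.
\]
\end{lemma}

\begin{proof}
The mass of $\nu$ is $O(\log(2+t))$. The function $\ell$ is $2$-Lipschitz, with $\ell(t)=q$ and $\ell(0)=-|y|\le-|q|$. So we may assume $10\le|q|\le4t$, and it suffices to show that $\nu\{|\ell|\le\lambda\}\lesssim\lambda/|q|$ for $1\le\lambda\le|q|/10$. On this set $\tau\ge\lambda$. Since $\tau^2-|y+\tau\theta|^2$ is affine in $\tau$,
\begin{equation}\label{affine}
\ell(\tau)\bigl(\tau+|y+\tau\theta|\bigr)=\frac\tau t\,pq-\frac{t-\tau}t|y|^2.
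\end{equation}
On the set in question the left side is at most $3\lambda\tau$ in modulus. Thus $\bigl|pq-\frac{t-\tau}\tau|y|^2\bigr|\le3\lambda p$, which confines $\log\frac{t-\tau}\tau$ to an interval of length $O(\lambda/|q|)$. As $d\nu\lesssim|d\log\frac{t-\tau}\tau|$, the claim follows.
\end{proof}

\begin{lemma}\label{point}
Let $h$ be localized at $k$. The following conclusions hold for $r\le2\jb t$.
\begin{itemize}
\item[(a)] If $|h|\lesssim t^{-\delta}\Phi_{10}$ with $0\le\delta\le\frac12$, then
\[
|\cI h|\lap t^{-\delta}\jb q^{-1/2}\min\bigl(\Phi_1^{1/2},M^{1/2}\Phi_1\bigr).
\]
\item[(b)] Let $\Lambda(t,\lambda)=\jb t^{-\delta}\lambda^{-1/2}+\jb t^{-\delta'}\lambda^{-1}$ with $\delta,\delta'\in[0,1]$. If $\|h\|_1\lap t^{-\delta}$ and $\|h1_{\jb q\ge\lambda}\|_1\lap\Lambda(t,\lambda)$ for all $\lambda\ge1$, then $|\cI h|\lap\Lambda(t,\jb q)$.
\end{itemize}
\end{lemma}

\begin{proof}
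Fix one direction $\theta'$ in \eqref{ker}.

(a) The majorant in \eqref{ker} is stable under convolution with $\jb\cdot^{-10}$. By Jensen's inequality it therefore suffices to treat a point source on the ray $x=t\theta$. In the notation of Lemma \ref{segment}, with $z=y+\tau\theta$, its contribution is bounded by
\[
t^{-\delta}\int\beta\,\jb\ell^{-3/2}d\nu,\qquad \beta=\Bigl(\frac{\jb{t-\tau}}{\jb t}\Bigr)^{1/2}\rho^{-1/2}\jb{(z-\tau\theta')/\rho}^{-2}.
\]
Each dyadic range $\jb\tau\sim L$ contributes $O(\jb y^{-1})$ to $\int\beta^2d\nu$. This is clear if $|y|\le1$. If $L|\theta-\theta'|\ll|y|$, it follows from $|z-\tau\theta'|\sim|y|$. Otherwise integration in $\tau$ gives $(L|\theta-\theta'|)^{-1}\lesssim|y|^{-1}$. Cauchy--Schwarz and Lemma \ref{segment} now give the first bound.

For the second, \eqref{affine} and the inequalities $|y|\le\tau+|z|$ and $p+|y|\lesssim\jb t$ imply
\[
\frac{\jb{t-\tau}}{\jb t}\jb y^2\lesssim(1+\tau+|z|)\jb q\jb\ell\lesssim M\bigl(\rho+|z-\tau\theta'|\bigr)\jb q\jb\ell.
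\]
Thus $\beta\lesssim M^{1/2}\jb y^{-1}\jb q^{1/2}\jb\ell^{1/2}$, and Lemma \ref{segment} applies again.

(b) Now let $\ell(t')=t'-|x-(t-t')\theta'|$, which is again of the form in Lemma \ref{segment}. Consider a source point $(t',x')$. If $\jb{t'-|x'|}\ge\jb{\ell(t')}/4$, we bound the kernel by $\jb{t-t'}^{-1}$. Otherwise $|x-x'-(t-t')\theta'|\gtrsim\jb\ell$, and we bound it by $\jb{t-t'}^{-1}\jb\ell^{-1/2}$. Since $\delta,\delta'\le1$, we obtain $|\cI h|\lap\int\Lambda(t,\jb\ell)\,d\nu\lap\Lambda(t,\jb q)$.
\end{proof}

\subsection{Bounds for the profile}
For an interval $J$ and either sign, put
\[
\cP_Jh=\int_Je^{\pm it|\nabla|}|\nabla|^{-1}h(t)\,dt.
\]
Scattering of $\cI h$ at regularity $\sigma$ amounts to the convergence of $\cP_{[0,t]}h$ in the norm $\|\nabla\cdot\|_{H^{\sigma-1}}$ for both signs.

\begin{lemma}\label{profile}
Let $h$ be localized at $k$ and let $J\subset I_T$. Then
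\begin{equation}\label{Pa}
\|\cP_Jh\|_{H^\sigma}\lesssim T^\sigma\sup_{I_T}\|h\|_{8/7},\qquad\tfrac12\le\sigma\le1.
\end{equation}
Given $\theta\in\bS^3$, let $k'$ be the component of $k$ orthogonal to $\theta$, and put $\|h\|_X=\int\|h(t,y+t\theta)\|_{L^2_t(I_T)}\,dy$. Then
\begin{equation}\label{Pb}
\|\cP_Jh\|_{H^{1/4}}\lesssim\jb{k'}^{-1}\|h\|_X^{3/4}\bigl(\|L_\theta h\|_X+T^{-1}\|h\|_X\bigr)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma=1$, \eqref{Pa} follows from the Bernstein and Sobolev inequalities. For $\sigma=\frac12$ it follows by duality from
\[
\|e^{\pm it|\nabla|}\varphi\|_{L^2_tL^8_x}\lesssim M^{-1/2}\|\nabla\varphi\|_2,\qquad\varphi\text{ localized at }k.
\]
This is the usual Strichartz estimate for bounded $k$ and the refinement of Klainerman and Tataru \cite{KT} for large $k$; see \cite[Corollary 2.7]{DLM}. Interpolation gives the remaining $\sigma$.

For \eqref{Pb} take $\theta=e_1$. We claim that for functions $\varphi$ of time,
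\begin{equation}\label{trace}
\int_{B(k,C_0)}\bigl|\hat\varphi(|\xi|\mp\xi_1)\bigr|^2\frac{d\xi}{|\xi|^2}\lesssim M^{-1/2}\jb{k'}^{-2}\|\varphi\|_{\dot H^{1/4}}^2.
\end{equation}
Fix $\xi_1$. The sphere $|\xi'|=\lambda$ meets the ball in a set of area $O(\lambda^2\jb{k'}^{-2})$. With $\tau=|\xi|\mp\xi_1$ we have $d\tau=\lambda\,d\lambda/|\xi|$ and $\lambda^2\le2|\xi|\tau$. Hence $\lambda^2|\xi|^{-2}d\lambda\le(2\tau/|\xi|)^{1/2}d\tau$. Integrating in $\xi_1$, and using $|\xi|\ge|\xi_1|$ when $k$ is bounded, proves \eqref{trace}.

Multiplication by $1_J$ is uniformly bounded on $\dot H^{1/4}(\bR)$. By extension from $I_T$ and interpolation,
\[
\|1_J\varphi\|_{\dot H^{1/4}}\lesssim\|\varphi\|_{L^2(I_T)}^{3/4}\bigl(\|\varphi'\|_{L^2(I_T)}+T^{-1}\|\varphi\|_{L^2(I_T)}\bigr)^{1/4}.
\]
Apply these two estimates to $t\mapsto h(t,y+t\theta)$, and use the Minkowski and H\"older inequalities in $y$.
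\end{proof}

\section{Proof of Theorem \ref{det}: Energy bounds}

Admissibility gives $\|\jb xR\|_2\le C(t)E(v)^{1/2}+\|\jb x\cE\|_2$. The local energy identity and Gronwall's inequality therefore yield
\begin{equation}\label{finite}
E_1(t)^{1/2}\le C(t)\Bigl(E_1(0)^{1/2}+\int_0^t\|\jb x\cE\|_2\,dt'\Bigr).
\end{equation}
So only large times matter. Since $v^3\in L^1_{t,loc}L^2_x$, this bound also justifies the multiplier identities below by mollification and spatial truncation.

\subsection{The conformal energy}
Define $\phi\sim1$ by $\phi(+\infty)=1$ and $\phi'(q)=-\jb q^{-1}\log^{-2}(1+\jb q)$. Let $v_\pm=\partial_tv\pm(\partial_r+\frac3{2r})v$, and let $\nabla_{\!S}$ be the angular part of the gradient. Put
\begin{multline*}
Q(t)=\int\phi(q)\Bigl[\frac{p^2v_+^2+q^2v_-^2}4\\
+(t^2+r^2)\Bigl(\frac{|\nabla_{\!S}v|^2}2+\frac{3v^2}{8r^2}+\frac{v^4}4\Bigr)\Bigr]dx.
\end{multline*}
Hardy's inequality gives $Q\lesssim\jb t^2E_1$. Note also that $(K+3t)v=\frac12(p^2v_++q^2v_-)$.

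\begin{lemma}\label{conf}
For $1\le t_1\le t_2$,
\[
Q(t_2)+\frac12\int_{t_1}^{t_2}\!\!\int|\phi'|p^2v_+^2\le Q(t_1)+\int_{t_1}^{t_2}\!\!\int\phi\,R\,(K+3t)v.
\]
Moreover, for $t\ge1$ and every function $V$,
\begin{gather}
t\|v^2\|_2+\|Bv\|_2\lesssim Q^{1/2},\qquad t\|Vv\|_2\lesssim\|V\|_{Y_3}Q^{1/2},\label{Q1}\\
\|v^2\|_2\lesssim(Q/t^2)^{3/4}E(v)^{1/4}.\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\tilde v=r^{3/2}v$, $\partial_\pm=\partial_t\pm\partial_r$, and
\[
P=\tfrac12r^{-2}|\nabla_{\bS^3}\tilde v|^2+\tfrac38r^{-2}\tilde v^2+\tfrac14r^{-3}\tilde v^4.
\]
The equation reads $\partial_+\partial_-\tilde v+r^{-2}(\frac34-\Delta_{\bS^3})\tilde v+r^{-3}\tilde v^3=r^{3/2}R$. Multiply by $\frac12(p^2\partial_++q^2\partial_-)\tilde v$. Up to a divergence on $\bS^3$, we get
\begin{multline*}
\partial_-\bigl(\tfrac14p^2(\partial_+\tilde v)^2+\tfrac12q^2P\bigr)+\partial_+\bigl(\tfrac14q^2(\partial_-\tilde v)^2+\tfrac12p^2P\bigr)\\
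+\tfrac t2r^{-3}\tilde v^4=r^3R\,(K+3t)v.
\end{multline*}
Now multiply by $\phi$ and integrate, using $\partial_+\phi=0$ and $\partial_-\phi=2\phi'\le0$. This proves the first assertion.

The first estimate in \eqref{Q1} follows from the definition of $Q$ and the formula $B=\frac x{2r}(p\partial_+-q\partial_-)+t\nabla_{\!S}$. Sobolev's inequality on spheres gives $\int\|v\|_{L^6(|x|=r)}^2\,dr\lesssim Q/t^2$, which proves the second. Taking $V=v$ there and using $\|v\|_{Y_3}^3\le3\|v^2\|_2\|\partial_rv\|_2$ gives \eqref{Q2}.
\end{proof}

\subsection{A Morawetz estimate along tubes}
Let $J=[T,T']\subset[T,2T]\cap[0,T_*)$ and $1\le D\le T^{1/2}$. Space-time norms and integrals are now taken over $J\times\bR^4$. Set
\[
Z=\sup_J\bigl(E(v)+D^{-2}Q\bigr)+D^{-2}\iint|\phi'|p^2v_+^2+\|R\|_{L^1L^2}^2.
\]
This is finite by \eqref{finite} and Lemma \ref{conf}.

\begin{lemma}\label{mor}
Uniformly in $\mu$, we have $\iint\Phi_1v^4+\Phi_3v^2\lap DZ/T$.
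\end{lemma}

\begin{proof}
By averaging and rotation we may take $\mu=\delta_{e_1}$. Write $x=(x_1,x')$. On $|x'|\ge D$ we have $\Phi_1\le D^{-1}$ and $\Phi_3\le D^{-1}\Phi_2$, so this region is handled by \eqref{Q1} and \eqref{Phi}.

Since $t\nabla'v=B'v-x'\partial_tv$ and $\|\jb{x'}^{-1}1_{|x'|\le2D}\|_{Y_3}\lap1$, estimate \eqref{Q1} gives
\begin{equation}\label{cyl}
\int_{|x'|\le2D}|\nabla'v|^2+\jb{x'}^{-2}v^2+v^4\,dx\lap D^2Z/T^2.
\end{equation}
For $1\le\lambda\le D$ let $\mathfrak a=\chi(x'/D)(\lambda^2+|x'|^2)^{1/2}$, where $\chi\in C_c^\infty(B(0,2))$ equals one on the unit ball. With $\mathcal Av=\nabla\mathfrak a\cdot\nabla v+\frac12v\Delta\mathfrak a$, the Morawetz identity is
\[
\frac d{dt}\int\partial_tv\,\mathcal Av+\int\nabla^2\mathfrak a(\nabla v,\nabla v)-\tfrac14v^2\Delta^2\mathfrak a+\tfrac14v^4\Delta\mathfrak a=\int R\,\mathcal Av.
\]
By \eqref{cyl}, $\|\mathcal Av\|_2\lap DZ^{1/2}/T$. After integration over $J$, the first and last terms are therefore $\lap DZ/T$. So is the contribution of $D\le|x'|\le2D$, where $|\nabla^j\mathfrak a|\lesssim D^{1-j}$. On $|x'|\le D$ the function $\mathfrak a$ is convex, and
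\[
\Delta\mathfrak a\ge2(\lambda^2+|x'|^2)^{-1/2},\qquad-\Delta^2\mathfrak a=15\lambda^4(\lambda^2+|x'|^2)^{-7/2}.
\]
Summing over dyadic $\lambda$ bounds $\iint_{|x'|\le D}\jb{x'}^{-1}v^4+\jb{x'}^{-3}v^2$, which suffices.
\end{proof}

\subsection{The forcing terms}
Split $R=R_1+R_2$ with $R_1=-3Fv^2-3F^2v$.

\begin{lemma}\label{ibp}
We have $\bigl|\iint\phi R_1(K+3t)v\bigr|\lap T^{-s}D^2Z$.
\end{lemma}

\begin{proof}
Put $\tilde F=4tF+x\cdot\nabla H$. The equation $\Box H=0$ gives $\sum_jB_j^2H=KF+\tilde F$, and commuting gives $BF=\partial_tG-\nabla H$. Hence
\begin{equation}\label{id}
\begin{aligned}
KF&=B\cdot G-\tilde F,\\
K(F^2)&=2B\cdot(FG)-\partial_t|G|^2+2G\cdot\nabla H-2F\tilde F.
\end{aligned}
\end{equation}
By mollification, these hold in the sense of distributions for $H\in C^1$.

Write $R_1Kv=-FK(v^3)-\frac32F^2K(v^2)$. Integrate $K$ by parts, insert \eqref{id}, and then move $B$ and $\partial_t$ back onto the powers of $v$. The field $B$ is divergence-free, $K$ has divergence $10t$, and $|K\phi|+|B\phi|+|\partial_t\phi|\lesssim p$. With $F_*=|F|+|\nabla H|+|G|$, the integral in the lemma is thus at most a constant times
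\[
\sup_J\int p^2\bigl(F_*|v|^3+F_*^2v^2\bigr)+\iint\bigl(F_*v^2+F_*^2|v|\bigr)\bigl(|Bv|+|\partial_tv|\bigr).
\]
Admissibility gives $\|(p/T)^2F_*\|_{L^\infty\cap Y_3}\lap T^{-s}$. The lemma now follows from \eqref{Q1}.
\end{proof}

Put $W=T^{-1}p|\phi'|^{-1/2}$. Then $W\gtrsim1$ and $T^{1/2}|q|\lesssim TW$. By Cauchy--Schwarz,
\begin{equation}\label{R2}
\begin{aligned}
\|R_2\|_{L^1L^2}&\lesssim\tfrac TD\|WR_2\|_{L^2L^2},\\
D^{-2}\Bigl|\iint\phi R_2(K+3t)v\Bigr|&\lesssim\tfrac TD\|WR_2\|_{L^2L^2}Z^{1/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{force}
In case (i) let $D=T^{1/4}$. In case (ii) let $D=T^{1/3}$ and assume $Z\le1$. Then for some $c>0$,
\[
\|R_1\|_{L^1L^2}+\tfrac TD\|WR_2\|_{L^2L^2}\lesssim T^{-c}(1+Z^{1/2}).
\]
\end{lemma}

\begin{proof}
The region $r\ge2\jb t$ contributes $O(T^{-1}(1+Z^{1/2}))$. Elsewhere $W\lap\jb q^{1/2}$. Write $\Psi^2-F^2=2F\Psi_3+V$, where
\[
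V=\Psi_3^2+2(F+\Psi_3)\Theta+\Theta^2.
\]
By \eqref{A1}, \eqref{A2} and \eqref{Phi}, $\|\jb q^{1/2}V\|_{Y_3}\lap T^{-6s}$. Lemma \ref{mor} gives the first four of the following bounds, \eqref{Q1} the next two, and \eqref{A3} the last:
\begin{align*}
\|Fv^2\|_{L^1L^2}&\lap T^{-s}D^{1/2}Z^{1/2},\\
\|F^2v\|_{L^1L^2}&\lap T^{-2s}D^{1/2}Z^{1/2},\\
\tfrac TD\|W\Psi_3v^2\|_{L^2L^2}&\lap T^{1/2-3s}D^{-1/2}Z^{1/2},\\
\tfrac TD\|WF\Psi_3v\|_{L^2L^2}&\lap T^{1/2-4s}D^{-1/2}Z^{1/2},\\
\tfrac TD\|W\Theta v^2\|_{L^2L^2}&\lap T^{1/2-4s}Z^{1/2},\\
\tfrac TD\|WVv\|_{L^2L^2}&\lap T^{1/2-6s}Z^{1/2},\\
\tfrac TD\|W\cE\|_{L^2L^2}&\lap T^{1/2-2s}D^{-1}.
\end{align*}
In case (i) all the resulting powers of $T$ are negative. In case (ii) this remains true for the four terms that do not contain $v^2$. For the other three we use \eqref{Q2}, which gives $\|v^2\|_2\lesssim Z/T$. It follows that
\[
\|Fv^2\|_{L^1L^2}\lap T^{-s}Z,\qquad\tfrac TD\|W(\Psi_3+\Theta)v^2\|_{L^2L^2}\lap T^{1/6-3s}Z.\qedhere
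\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Choose $D=D(T)$ as in Lemma \ref{force}, and put $z(T)=E(v(T))+D^{-2}Q(T)$. We combine $\frac d{dt}E(v)=\int R\,\partial_tv$ with \eqref{R2} and Lemmas \ref{conf}, \ref{ibp} and \ref{force}. For $t\in J$ this gives
\[
E(v(t))+D^{-2}\Bigl(Q(t)+\frac12\int_T^t\!\!\int|\phi'|p^2v_+^2\Bigr)\le z(T)+CT^{-c}(1+Z).
\]
Hence $Z\le3z(T)+CT^{-c}(1+Z)$. For $T\ge T_0$ with $T_0$ large, it follows that $Z\le4z(T)+CT^{-c}$. In case (ii), continuity in $T'$ justifies the assumption $Z\le1$ as long as $z(T)\le\frac18$. Since $D$ increases with $T$,
\[
z(2T)\le z(T)+CT^{-c}\bigl(1+z(T)\bigr).
\]
Iterating from $T_0$ and using \eqref{finite}, we find that $z$ and $Z$ stay bounded. In case (ii) the iteration keeps $z\le\frac18$ if $T_0$ is large and $\varepsilon_0$ is small. Now \eqref{detb} follows from \eqref{Q2} and Lemma \ref{force}.

Finally, $\|v^3\|_{L^1L^2}\le\|v\|_{L^\infty L^4}\|v\|_{L^2L^8}^2$. On every bounded interval starting at $t$, the Strichartz estimate therefore gives
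\[
\|v\|_{L^2L^8}\le C+Ct^{-1/2}\|v\|_{L^2L^8}^2.
\]
If $T_*=\infty$, a continuity argument for large $t$ shows that $v\in L^2L^8$ globally. Thus $\Box v\in L^1L^2$, and $v$ scatters.
\end{proof}

\section{Estimates for the Picard iterates}

Let $\frac1{12}<s\le\frac16$. A \emph{leaf}, or iterate of order one, is a function $N^{-s}U$, where $U$ is a packet of frequency $N$ with $C_0=1$. If $z_1,z_2,z_3$ are iterates of orders $n_1,n_2,n_3$, then $z=\cI h$ with $h=z_1z_2z_3$ is an iterate of order $n_1+n_2+n_3$. We only consider orders $n\le n_0$. Both $z$ and $h$ are localized at the sum $k$ of the centers of the leaves.

Since
\begin{equation}\label{amp}
N^{-s}\lesssim t^{-s}w^s,
\end{equation}
Lemma \ref{packet} shows that a leaf obeys
\begin{equation}\label{leaf}
\|z\|_2\lesssim1,\qquad\|z\|_{12/5}\lesssim t^{-s},\qquad|z|\lesssim t^{-s}\jb q^{-1}\jb{x-t\theta}^{-1}.
\end{equation}
By \eqref{ker2} and induction, every iterate is $O(t^C\jb{(r-t)_+}^{-A+C})$, with $C$ depending only on $n_0$. In particular it is $O(\jb x^{-20})$ for $r\ge2\jb t$, and we ignore that region below.

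\begin{proposition}\label{iter}
Let $z=\cI h$ be an iterate of order $n\ge3$, and let $J\subset I_T$. Then
\begin{equation}\label{itP}
\|\cP_Jh\|_{H^\sigma}\lap T^{\sigma-3s}\quad(\tfrac14\le\sigma\le1),\qquad\|z\|_2\lap M^{-1/4}.
\end{equation}
If $n=3$, then for some measure $\mu$ depending on the leaves,
\begin{equation}\label{it3}
\|z\|_6\lap t^{-3s},\quad\|z\|_{24/7}\lap t^{-21s/10},\quad|z|\lap t^{-3s}\jb q^{-1/2}\Phi_1^{1/2}.
\end{equation}
If $n\ge5$, then
\begin{equation}\label{it5}
\|h\|_{8/7}+\|z\|_6\lap t^{-5s},\qquad|z|\lap t^{-4s}\jb q^{-1/2}.
\end{equation}
Moreover, $\|h\|_{8/7}\lap t^{-61s/10}$ if $n\ge7$, and $\|z\|_6\lap t^{-1}$ if $n\ge3^{11}$.
\end{proposition}

\begin{proof}
We induct on $n$. The $L^2$ bound in \eqref{itP} follows from the case $\sigma=\frac14$ by dyadic summation. In each step we will see that $\|h\|_{8/7}\lap t^{-3s}$. By \eqref{Pa} and interpolation, the first bound in \eqref{itP} then only has to be proved for $\sigma=\frac14$ and $T\ge2$.

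\medskip\noindent\textbf{Step 1: the profile for $n=3$.}
Order the leaves so that $N_1\ge N_2\ge N_3$, and evaluate their widths $w_1\le w_2\le w_3$ at time $T$. Placing each leaf in $L^3$ gives
\begin{equation}\label{h3}
\|h\|_1\lesssim T^{-3s}(w_1w_2w_3)^{s-1/2}.
\end{equation}
Let $\theta=\theta_1$, $d_j=|\theta_j-\theta|$ and $\lambda=\max_j\jb{Td_j/w_j}$. We have $td_j\le|x-t\theta|+|x-t\theta_j|$. The decay factors in Lemma \ref{packet} thus allow us to insert any fixed power of $\lambda^{-1}$ in our bounds for $h$. Consequently $\|h\|_1\lesssim T^{-3s-1/2}$ if $w_1\ge T^{1/2}$ or $d_2\ge1$, and then \eqref{Pa} suffices.

Assume now that $w_1\le T^{1/2}$ and $d_2\le1$, and put $y=x-t\theta$. The identity $2t\,y\cdot\theta=-pq-|y|^2$ gives $|y\cdot\theta|\lesssim\jb q\jb{y/w_1}^2$. Hence
\begin{equation}\label{flat}
|z_1|\lesssim N_1^{-s}w_1^{-3/2}\jb{y\cdot\theta}^{-2}\jb{y/w_1}^{-A/2}.
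\end{equation}
It follows that $\|h\|_X\lesssim\lambda^{-2}T^{1/2}N_3^{-3s}w_3^{-3/2}$. By Lemma \ref{packet}, $L_\theta h$ obeys this bound multiplied by $\sum_j(N_jd_j^2+N_j^{-1})$. Taking components orthogonal to $\theta$ in $k=k_1+k_2+k_3$, we get $N_2d_2\lesssim|k'|+N_3d_3$. As $d_j\le\lambda w_3/T$ and $N_3w_3\ge T$,
\[
T^{-1}+\sum_j(N_jd_j^2+N_j^{-1})\lesssim\lambda^2\jb{k'}N_3w_3^2T^{-2}.
\]
Thus \eqref{Pb} yields $\|\cP_Jh\|_{H^{1/4}}\lesssim N_3^{1/4-3s}w_3^{-1}\lesssim T^{1/4-3s}$.

\medskip\noindent\textbf{Step 2: proof of \eqref{it3}.}
The $L^6$ bound follows from \eqref{h3} and \eqref{L6}. For each leaf let $d\mu_j$ be proportional to $N_j^3\jb{N_j(\theta'-\theta_j)}^{-10}d\theta'$. Then
\[
\int\jb{x-t\theta'}^{-10}d\mu_j(\theta')\gtrsim w_j^{-3}\jb q^{-10}\jb{(x-t\theta_j)/w_j}^{-10}.
\]
To see this, restrict to $|\theta'-\theta_j|\le1/N_j$ if $t\le N_j$, and to $|\theta'-x/r|\le1/t$ otherwise. With $\mu$ the average of the $\mu_j$, we get $|h|\le\sum_j|z_j|^3\lesssim t^{-3s}\Phi_{10}$. Lemma \ref{point}(a) gives the pointwise bound and, with \eqref{Phi}, the estimate $\|z\|_3\lap M^{1/2}t^{-3s}$.

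Interpolation between $L^2$ and $L^6$ also gives $\|z\|_3\lap M^{-1/8}t^{-3s/2}$. The geometric mean of these two bounds with weights $\frac15,\frac45$ is $t^{-9s/5}$. Hence $\|z\|_{24/7}\le\|z\|_3^{3/4}\|z\|_6^{1/4}\lap t^{-21s/10}$.

\medskip\noindent\textbf{Step 3: the profile for $n=5$.}
Here $h=z_1z_2\tilde z$, where $\tilde z=\cI\tilde h$ has order three and $z_1,z_2$ are leaves of widths $w:=w_1\le w_2$. H\"older's inequality with exponents $(\frac{12}5,\frac{24}7,6)$ gives $\|h\|_{8/7}\lap T^{-5s}w^{2s-7/8}$. By \eqref{Pa},
\begin{equation}\label{h5}
\|\cP_Jh\|_{H^{1/4}}\lap M^{-1/4}T^{1/2-5s}w^{2s-7/8}.
\end{equation}
Since $s>\frac1{12}$, both $T^{3/8-5s+2s/7}$ and $T^{1/2-6s}$ are at most $T^{1/4-3s}$. Estimate \eqref{h5} gives the former bound if $M\ge T^{1/2}$ or $w\ge T^{1/7}$. If $M\le T^{1/2}$ and one leaf has frequency $\gg T^{3/2}$, then so does a second one. Each of the two gains a factor $T^{-s/2}$ in \eqref{amp} for $t\le2T$, and we obtain the latter bound.

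It remains to treat the case where $w\le T^{1/7}$ and all frequencies are $O(T^{3/2})$. The operators $\partial_t$ and $B$ commute with $\Box$, and $\Box(K+3t)=(K+7t)\Box$. The functions $\partial_t\tilde z$, $B\tilde z$ and $(K+3t)\tilde z$ vanish at $t=0$ and have initial velocities $\tilde h(0)$, $x\tilde h(0)$ and $r^2\tilde h(0)$. So Lemma \ref{packet}, \eqref{ker2} and \eqref{L6} give
\[
\|\partial_t\tilde z\|_6+\|B\tilde z\|_6+\|K\tilde z\|_6\lap T^{3/2-3s}\quad\text{on }I_T.
\]
With $\theta=\theta_1$ and $y=x-t\theta$, we have the pointwise identity
\[
2t^2L_\theta=K-2y\cdot B+|y|^2\partial_t.
\]
Applying $L_\theta$ to $\tilde z$ therefore costs a factor $\jb y^2T^{-1/2}$. As in Step 1, applying it to $z_j$ costs $N_jw_j^2T^{-2}\lesssim w_jT^{-1/2}$. We use \eqref{flat} and H\"older's inequality in $y$ with exponents $(\frac65,6)$, and note that $w_2^{s-1/2}\le w^{s-1/2}$. This gives
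\[
\|h\|_X+T^{1/2}w^{-2}\|L_\theta h\|_X\lap T^{-2s}w^{2s-3}\cdot w^{5/2}\cdot T^{1/2-3s}.
\]
By \eqref{Pb}, $\|\cP_Jh\|_{H^{1/4}}\lap T^{3/8-5s}w^{2s}\le T^{3/8-5s+2s/7}$.

\medskip\noindent\textbf{Step 4: Lebesgue norms for $n\ge5$.}
By induction and interpolation, every factor of order at least three satisfies the first two bounds in \eqref{it3}. Let $n\ge7$. If one factor of $h$ is a leaf, we use the exponents $(\frac{12}5,\frac{24}7,6)$, with the factors in increasing order. If none is a leaf, we put all three in $L^{24/7}$. The resulting decay exponents are at least $7s$, $\frac{61}{10}s$ and $\frac{63}{10}s$ when there are two, one and no leaves. Hence $\|h\|_{8/7}\lap t^{-61s/10}$. Now \eqref{itP} follows from \eqref{Pa}, because $\frac12-6s\le\frac14-3s$.

The $L^6$ bound in \eqref{it5} follows from \eqref{L6}. Next put the factor of highest order in $L^6$, a second factor in $L^6$ and the third in $L^2$. Induction and \eqref{L6} then show that $\|z\|_6\lap t^{-\min(1,(j+1)s)}$ for $n\ge3^j$.

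\medskip\noindent\textbf{Step 5: the pointwise bound for $n\ge5$.}
We have $\|h\|_1\lap t^{-4s}$. For this use the exponents $(\frac{12}5,\frac{12}5,6)$ if two factors are leaves, and $(2,3,6)$ otherwise. One factor has order at least three, and so it is
\begin{equation}\label{two}
\lap t^{-4s}\jb q^{-1/2}+t^{-3s}\jb q^{-1}.
\end{equation}
We put the other two factors in $L^2$. Lemma \ref{point}(b) then shows that $z$ satisfies \eqref{two}. Since also $|z|\lesssim\|z\|_6\lap t^{-5s}$, and $\min(t^{-5s},t^{-3s}\jb q^{-1})\le t^{-4s}\jb q^{-1/2}$, the proof is complete.
\end{proof}

\begin{remark}\label{variants}
We will need two variants.

(a) Suppose the leaves have amplitude $N^{-s}$ with $\frac16<s\le\frac12$. The proposition applies with exponent $\frac16$, and \eqref{h3} remains valid. Hence $\|h\|_{8/7}\lap t^{-\delta}$, where $\delta=3s$ for $n=3$, $\delta=\frac13+\min(1,3s)$ for $n=5$, and $\delta=\frac{61}{60}$ for $n\ge7$. Together with \eqref{Pa} and \eqref{itP}, this shows for all $\frac1{12}<s\le\frac12$ that
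\begin{equation}\label{conv}
\|\cP_Jh\|_{H^\sigma}\lesssim T^{-c}\qquad\text{if }\sigma<3s\text{ and }\sigma\le1.
\end{equation}
If $n\ge5$ and $s>\frac18$, the same bound holds for $\sigma<\min(5s,3s+\frac13,1)$.

(b) For $s=\frac16$, estimate \eqref{Pa} alone gives $\|z\|_2\lap M^{-1/2}$. All assertions of the proposition except the first bound in \eqref{itP} then use the amplitudes only through \eqref{amp}. So they hold on $[0,T_*]$, uniformly in $T_*\ge1$, for leaves of the form $T_*^{-1/6}U$.
\end{remark}

\section{Proof of Theorem \ref{main}: Almost sure scattering}

Fix $s'<s$ with $\frac1{12}<s'\le\frac12$, and let $\kappa=s-s'$. Let $F$ be the free evolution of the terms of $f^\omega$ with $|k|\ge N_0$, where $N_0\ge2$. Then
\[
F=\sum_\alpha\gamma_\alpha c_\alpha z_\alpha,\qquad\alpha=(k,i,\pm),\quad i\in\{0,1\}.
\]
Here $\gamma_\alpha$ is $g_k$ or $\tilde g_k$, $c_\alpha\ge0$, and $z_\alpha$ is a leaf with exponent $s'$ and frequency $N_\alpha=|k|$. For $a$ large, Sobolev embedding on unit balls in frequency space gives
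\begin{equation}\label{coef}
\sum_\alpha N_\alpha^{2\kappa}c_\alpha^2\lesssim\|f\|_{\cH^s_a}^2.
\end{equation}
For $\vec\alpha=(\alpha_1,\dots,\alpha_n)$, let $\gamma_{\vec\alpha}$ and $c_{\vec\alpha}$ be the corresponding products, and let $N_{\vec\alpha}=\max_jN_{\alpha_j}$.

\begin{lemma}\label{random}
Let $z_{\vec\alpha}$ be maps from a convex subset of $\bR^d$ to a Hilbert space. Assume that they are locally bounded uniformly in $\vec\alpha$, and that $\|\nabla z_{\vec\alpha}(\zeta)\|\lesssim(N_{\vec\alpha}\jb\zeta)^C$. Then there are deterministic summable weights $m_{\vec\alpha}\ge0$ such that almost surely, for all $\varepsilon>0$ and all $\zeta$,
\[
\Bigl\|\sum_{\vec\alpha}\gamma_{\vec\alpha}c_{\vec\alpha}z_{\vec\alpha}(\zeta)\Bigr\|\le C_\varepsilon(\omega)\jb\zeta^\varepsilon\Bigl[\Bigl(\sum_{\vec\alpha}m_{\vec\alpha}\|z_{\vec\alpha}(\zeta)\|^2\Bigr)^{1/2}+\jb\zeta^{-20}\Bigr].
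\]
The dyadic partial sums obey the same bound and converge locally uniformly. If the left side of \eqref{coef} is at most one, then $\sum m_{\vec\alpha}\lesssim1$. In that case, outside an event of any prescribed positive probability, the $C_\varepsilon$ can be chosen independent of $\omega$ and $(c_\alpha)$.
\end{lemma}

\begin{proof}
Put $m_{\vec\alpha}=N_{\vec\alpha}^\kappa c_{\vec\alpha}\sum_{\vec\beta}c_{\vec\beta}\,|\mathbb E\gamma_{\vec\alpha}\overline{\gamma_{\vec\beta}}|$. The expectation is bounded, and it vanishes unless the $2n$ lattice points agree in pairs up to sign. Hence $\sum m_{\vec\alpha}\lesssim(\sum N_\alpha^{2\kappa}c_\alpha^2)^n$.

Let $X_N$ and $S_N$ be the random sum and the square function restricted to $N\le N_{\vec\alpha}<2N$. Expanding the square gives $\mathbb E\|X_N\|^2\lesssim N^{-\kappa}S_N^2$. By Gaussian hypercontractivity, all moments of $\|X_N\|$ are comparable.

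For dyadic $N,L\ge1$ take an $(NL)^{-C'}$-net in $\{|\zeta|\le L\}$. By Chebyshev's inequality, outside an event of probability $O((\Lambda NL)^{-1})$ we have
\[
\|X_N\|\le\Lambda(NL)^\varepsilon N^{-\kappa/2}S_N
\]
on the net. Outside one further event of probability $O(\Lambda^{-1})$, we have $|\gamma_\alpha|\le\Lambda N_\alpha$ for all $\alpha$. The Lipschitz constants of $X_N$ and $S_N$ are then polynomial in $NL$. For $C'$ large, the bound extends to all $|\zeta|\le L$ with an error $O(\Lambda^n(NL)^{-20})$. Take $\varepsilon<\kappa/2$, sum over $N$, and let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Expanding \eqref{picard} writes each $\Psi_n$ as a finite combination of series $\sum\gamma_{\vec\alpha}c_{\vec\alpha}z_{\vec\alpha}$ whose terms $z_{\vec\alpha}$ are iterates of order $n$. We apply Lemma \ref{random} with $\zeta=(t,x)$. The derivative hypothesis follows from the energy and Bernstein inequalities. We also apply the lemma to $\nabla H$ and $BH$, where $H=\partial_t^{-1}F$. These are series of leaves by Lemma \ref{packet}.

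By Minkowski's inequality, the pointwise bounds and the $L^m$ and $Y_m$ bounds ($m\ge2$) for leaves and iterates pass almost surely to these series. The measure $\mu$ is the normalized weighted sum of the point masses at the directions of the leaves and of the measures in \eqref{it3}. Put $s_0=\min(s',\frac16)$ and $\Theta=\sum_{5\le n\le n_0}\Psi_n$. We obtain \eqref{A1} and \eqref{A2} with exponent $s_0$, as well as the decay for $r\ge2\jb t$.

The error $\cE$ is a sum of products $\Psi_{n_1}\Psi_{n_2}\Psi_{n_3}$ in which, after reordering, $n_1\ge3^{11}$. For each of them,
\[
\|\jb q^{1/2}\Psi_{n_1}\Psi_{n_2}\Psi_{n_3}\|_2\le\|\Psi_{n_1}\|_6\|\Psi_{n_2}\|_3\|\jb q^{1/2}\Psi_{n_3}\|_\infty\lap t^{-1-2s_0}.
\]
So $\Psi$ is almost surely $s_0$-admissible on $[0,\infty)$.

Next apply Lemma \ref{random} to the $H^\sigma$-valued maps $(t_1,t_2)\mapsto\cP_{[t_1,t_2]}h$. By \eqref{conv} and dyadic summation, each $\Psi_n$ with $n\ge3$ almost surely scatters at every regularity $\sigma<3s'$ with $\sigma\le1$. Letting $s'$ vary along a sequence covers the range of $\sigma$ in the theorem.

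The function $v=u-\Psi$ lies in the class of Theorem \ref{det}, since $\Box\Psi_n\in L^1_{t,loc}L^2_x$. Its data are the terms of $f^\omega$ with $|k|<N_0$, so $E_1(0)<\infty$. It remains to show that $v$ scatters in the energy space. If $s>\frac18$, take $s'>\frac18$ and $N_0=2$, and apply Theorem \ref{det}(i). This proves (i).

For (ii), let $\eta^2$ be the left side of \eqref{coef} and suppose $\eta\le1$. Apply the uniform statement of Lemma \ref{random} to $c_\alpha/\eta$, in both time directions. Given $0<\delta<1$, we obtain an event of probability at least $1-\delta$ that depends only on the modes $|k|\ge N_0$. On it, $\Psi$ is admissible with constants depending only on $s,s',\delta$, and the bounds for $\cE$ hold with an extra factor $\eta$. By \eqref{finite}, Theorem \ref{det}(ii) applies on this event once $\eta$ and $E_1(0)$ are small enough.

Take $N_0=2$ and let $\|f\|_{\cH^s_a}\to0$. Then $\eta\to0$ and $E_1(0)\to0$ in probability, so $\mathbb P(\mathcal S)\to1$. For fixed $f$, we instead make $\eta$ small by taking $N_0$ large. Then $E_1(0)$ depends on finitely many Gaussians that are independent of the event above, and it is as small as we wish with positive probability. Hence $\mathbb P(\mathcal S)>0$.
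\end{proof}

\section{Proof of Theorem \ref{sharp}: Optimality}

Fix an even $b\in C_c^\infty(B(0,1))$ with $b\ge0$ and $b>0$ on $B(0,\frac12)$. Let $U_k=\int e^{i(x\cdot\xi-t|\xi|)}b(\xi-k)\,d\xi$, and use the plus sign in $\cP_J$.

\begin{lemma}\label{lower}
Let $J=[cT,2cT]$, with $c>0$ a small constant and $T$ large.
\begin{itemize}
\item[(a)] Let $k_1=(T^2,T,0,0)$, $k_2=(T^2,-T,0,0)$, $k_3=(2T^2,0,0,0)$ and $V=\operatorname{Re}(U_{k_1}+U_{k_2}+U_{k_3})$. Then $\|\Pi\cP_JV^3\|_2\gtrsim T^{1/2}$.
\item[(b)] Let $V=\operatorname{Re}U_{Te_1}$. Then $\|\widehat{\cP_JV^3}\|_{L^2(B(Te_1,1))}\gtrsim1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only $U_{k_1}U_{k_2}\overline{U_{k_3}}$ and its conjugate contribute to $\Pi V^3$. For bounded $\zeta_j$ with $\zeta_1+\zeta_2-\zeta_3=\xi$, Taylor expansion gives
\[
|k_1+\zeta_1|+|k_2+\zeta_2|-|k_3+\zeta_3|=1+\xi_1+O(T^{-1}).
\]
The Fourier transforms of the two contributions are thus integrals with nonnegative amplitudes and with phases $t(|\xi|-\xi_1\mp1+O(T^{-1}))$. Consider the set where $\frac14\le|\xi|\le1$ and $\bigl||\xi|-\xi_1-1\bigr|\le T^{-1}$, which has measure $\gtrsim T^{-1}$. There the first phase is $O(c)$, so the first contribution is $\gtrsim T$ in modulus. The second is $O(1)$ after integration in $t$.

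(b) For $\xi\in B(Te_1,1)$ only $|U_{Te_1}|^2U_{Te_1}$ contributes. The phase is $O(t/T)=O(c)$, and $|J|/|\xi|\sim1$.
\end{proof}

Let $V^\omega$ be the free wave with the randomized data of $V$. It is linear in a bounded number of real Gaussians, and it equals $V$ when all $g_k=\tilde g_k=1$. Pairing $\cP_J(V^\omega)^3$ with a suitable unit vector gives a real cubic polynomial in these Gaussians. One of its leading coefficients is at least a constant times the lower bound in Lemma \ref{lower}. The Carbery--Wright inequality \cite{CW} states that a cubic Gaussian polynomial $P$ satisfies $\mathbb P(|P|\le\delta\|P\|_{L^2_\omega})\lesssim\delta^{1/3}$. By the equivalence of norms on polynomials in boundedly many variables, we conclude:
\begin{itemize}
\item[$(*)$] Outside an event of probability $O(j^{-2})$, the bounds of Lemma \ref{lower} hold for $V^\omega$ with an extra factor $j^{-6}$. This remains true if terms of lower degree in these Gaussians are added to $(V^\omega)^3$.
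\end{itemize}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $V_j,J_j$ be as in Lemma \ref{lower}(a) with $T=T_j$, where $T_j$ increases rapidly. Let $f$ be the data of $\sum_jj^3T_j^{-1/6}V_j$. The $j$-th term has $\cH^s_a$ norm $O(j^3T_j^{2s-1/6})$, so $f$ lies in the stated spaces.

Let $\Omega_j$ be the event that, for every $i$, the Gaussians occurring in $V_i^\omega$ are bounded by $\max(i,j)$. Almost every $\omega$ lies in $\Omega_j$ for all large $j$. Put $F_j=\eta j^3T_j^{-1/6}V_j^\omega$, and let $u_j$ be the finite energy solution with the data of $F_1+\dots+F_j$. We choose the $T_j$ inductively so that, on $\Omega_j$ and for all $\eta\le1$,
\begin{equation}\label{choice}
\|\Pi\cP_{J_j}(u_j^3-F_j^3)\|_2\le1,\qquad\|\Pi\cP_{J_j}(u^3-u_j^3)\|_2\le1.
\end{equation}

For the first bound, define $\Psi$ by \eqref{picard} with $F=F_j$. All sums are finite. By Remark \ref{variants}(b) and the estimate for $\cE$ in Section 5, $\Psi$ is $\frac16$-admissible on $[0,T_j)$ with constants depending only on $j$. The data of $v=u_j-\Psi$ are those of $F_1+\dots+F_{j-1}$. Hence \eqref{detb} holds with constants independent of $T_j$. We have
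\[
u_j^3-F_j^3=-\Box\Theta-R+v^3.
\]
We use \eqref{Pa} and \eqref{it5} for the first term, and \eqref{detb} with $\|\Pi v^3\|_2\lesssim\|v\|_4^3$ for the other two. The first norm in \eqref{choice} is then $O(T_j^{-1/3}+T_j^{-c}+T_j^{-1/2})$, which is at most one for $T_j$ large.

For the second bound, note that on $\Omega_j$ the energy of $u_j$, and hence its $L^3_tL^6_x$ norm, is bounded in terms of $T_1,\dots,T_j$. For $i>j$,
\[
\|F_i\|_{L^3_tL^6_x([0,T_j]\times\bR^4)}\lesssim i^4T_i^{-1/6}T_j^{1/3}.
\]
The function $u-\sum_{i>j}F_i$ has the same data as $u_j$ and solves the cubic equation with the forcing $\sum_{i>j}F_i$ inside the nonlinearity. By the stability result \cite[Proposition 3.3]{DLM}, it converges to $u_j$ in $L^3_tL^6_x([0,T_j]\times\bR^4)$ as the forcing tends to zero in that norm, uniformly on $\Omega_j$. So $u^3-u_j^3$ is as small as we wish in $L^1_tL^2_x$ once the later $T_i$ are large. Each $T_i$ is subject to finitely many such conditions, and \eqref{choice} can be arranged.

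By $(*)$, \eqref{choice} and the Borel--Cantelli lemma, almost surely
\[
\|\Pi\cP_{J_j}u^3\|_2\ge c\eta^3j^3-2
\]
for all large $j$. By Duhamel's formula, the left side is at most a constant times $\sup_{t\ge0}\|\Pi\nabla_{t,x}u(t)\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $V_j,J_j$ be as in Lemma \ref{lower}(b) with $T=T_j=100^j$. Let $f$ be the data of $\sum_jj^{-2}T_j^{-s}V_j$, and let $F=S(t)f^\omega$. Condition on the Gaussians that do not occur in $V_j^\omega$, and apply $(*)$. By the Borel--Cantelli lemma, almost surely
\[
\|\nabla\cP_{J_j}F^3\|_{H^{\sigma-1}}\gtrsim j^{-12}T_j^{\sigma-3s}
\]
for all large $j$. So $\Psi_3$ scatters at no regularity $\sigma>3s$. On the other hand, Section 5 and the last sentence of Remark \ref{variants}(a) show that $\Theta$ and $v$ almost surely scatter at some regularity greater than $3s$. Since $u=F+\Psi_3+\Theta+v$, \eqref{scat} fails for $\sigma$ slightly greater than $3s$, and hence for all $\sigma>3s$.
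\end{proof}

\end{document}
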